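\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\hat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\J}{\mathcal J}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sch}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\BL}{\mu^{\mathrm{BL}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Large deviations of multi-loop SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a large deviations principle, as $\kappa\to0$, for the $\mathrm{SLE}_\kappa$ measure on $n$ disjoint Jordan curves in the Riemann sphere. The rate function is the Loewner energy for $n=1$, and twelve times the two-loop Loewner potential of Luo and Maibach for $n=2$. The principle holds in the H\"older topology of the Riemann maps for every exponent below one, and this range is optimal.

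After weighting pairs of loops by a suitable function of their modulus, we also obtain probability measures on M\"obius classes whose rate function is a nonnegative two-loop Loewner energy. The only probabilistic inputs are conformal restriction and local finiteness of the loop measure.
\end{abstract}

\section{Introduction}

\subsection{Main results about multi-loop large deviations}

The Loewner energy $I(\gamma)$ of a loop, that is, a Jordan curve $\gamma\subset\Ch$, was defined by Rohde and Wang \cite{RW} and is a multiple of the universal Liouville action \cite{TT,W19}. Carfagnini and Wang \cite{CW} showed that it is an Onsager--Machlup functional for Zhan's $\mathrm{SLE}_\kappa$ loop measure $\mu$ \cite{Zhan}. Luo and Maibach \cite[Theorem~2.2]{LM} extended this to pairs of loops. Both theorems compare the masses of special shrinking neighborhoods of analytic loops. Luo and Maibach also raised the prospect of a large deviations principle, and observed that their potential has no minimum by which to normalize a rate function.

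In this paper, we prove the large deviations principle for any number of loops, with no regularity assumption. We write
\[
\mathbf c=\frac{(6-\kappa)(3\kappa-8)}{2\kappa},\qquad \beta=-\frac{\mathbf c}{24},
\]
so that $\kappa\beta\to1$ as $\kappa\to0$. Let $\J_n$ be the set of $n$-tuples of pairwise disjoint loops, with the Borel structure of the Hausdorff metric. Using the normalized Brownian loop measure $\Lambda^*$ (Appendix~\ref{app}), put
\begin{equation}\label{def}
\begin{gathered}
V_n(\vec\gamma)=\sum_{j=2}^n\Lambda^*(\gamma_j,\gamma_1\cup\dots\cup\gamma_{j-1}),\\
\HH_n(\vec\gamma)=\frac1{12}\sum_{j=1}^nI(\gamma_j)+V_n(\vec\gamma),\qquad
\mu_n=\one_{\J_n}\,e^{\frac{\mathbf c}2V_n}\,\mu^{\otimes n}.
\end{gathered}
\end{equation}
For $n=2$, these are the two-loop measure of \cite{LM} and, up to an additive constant, the two-loop potential. The statement needs three conventions.
\begin{enumerate}
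\item The loop measure is canonical only up to a factor. We divide it by $N_\kappa=\mu(\mathcal B)$, where $\mathcal B$ is the set of loops in $\{|z|\le3\}$ of Euclidean diameter at least $1$.
\item Small loops have infinite mass. We let $\J_n^\varepsilon\subset\J_n$ consist of the tuples whose loops all have $\diam\gamma_j\ge\varepsilon$, where $\diam$ refers to the chordal metric $\chi$ on $\Ch\subset\mathbb R^3$.
\item For $0<\alpha<1$, a sequence of loops \emph{$\alpha$-converges} to $\gamma$ if Riemann maps onto its two complementary components can be chosen that converge in $C^\alpha(\overline\D,\mathbb R^3)$ to Riemann maps onto the two components of $\Ch\setminus\gamma$. A subset of $\J_n$ is \emph{$\alpha$-closed} if it is closed under coordinatewise $\alpha$-convergence. This topology is finer than the Hausdorff topology and than uniform convergence up to reparametrization.
\end{enumerate}

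\begin{theorem}\label{main}
Let $n\ge1$, $0<\alpha<1$ and $\varepsilon>0$.
\begin{enumerate}
\item[(a)] For every $\alpha$-closed Borel set $F\subset\J_n^\varepsilon$,
\[
\limsup_{\kappa\to0}\kappa\log\frac{\mu_n(F)}{N_\kappa^n}\le-12\inf_F\HH_n .
\]
\item[(b)] For every $\alpha$-open Borel set $O\subset\J_n$,
\[
\liminf_{\kappa\to0}\kappa\log\frac{\mu_n(O)}{N_\kappa^n}\ge-12\inf_O\HH_n .
\]
\item[(c)] For every $y\in\mathbb R$, the set $\J_n^\varepsilon\cap\{\HH_n\le y\}$ is compact in the $\alpha$-topology.
\end{enumerate}
\end{theorem}

In particular, the $\mathrm{SLE}_\kappa$ loop measure satisfies a large deviations principle with rate function $I$. Neither restriction in the theorem can be removed. Part (a) fails for $F=\J_1$, which has infinite mass. Part (b) fails for $\alpha=1$: for small $a>0$, the map with $f'(z)=(\log\frac4{1-z})^a$ bounds a loop of finite energy and is not Lipschitz, so this loop would be an open set of mass zero.

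Next, we turn to the normalization of the two-loop potential. Luo and Maibach proposed to modify it by CFT partition functions, which amounts to adding a function $h$ of the modulus $\tau$ of the annulus between the loops \cite[Section~5.2]{LM}. Here $\{e^{-2\pi\tau}<|z|<1\}$ has modulus $\tau$. By \cite[Proposition~4.2]{LM}, the potential of two circles is
\begin{equation}\label{round}
\Lambda_\circ(\tau):=\Lambda^*(e^{-2\pi\tau}S^1,S^1)=-\log\tau-2\sum_{k\ge1}\log(1-e^{-4\pi k\tau})+\mathrm{const}.
\end{equation}

\begin{theorem}\label{cft}
Let $h:(0,\infty)\to\mathbb R$ be continuous and bounded below on $(0,1]$, with $\liminf_{\tau\to\infty}h(\tau)/\tau>0$. For small $\kappa$, the quotient of $e^{\frac{\mathbf c}2h(\tau)}\mu_2$ by the M\"obius group has finite mass. The normalized quotients satisfy the large deviations principle with speed $1/\kappa$, in each $\alpha$-topology, with the good rate function
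\[
12\Big(\HH_2+h(\tau)-\min(\Lambda_\circ+h)\Big).
\]
It vanishes exactly on the pairs of circles whose modulus minimizes $\Lambda_\circ+h$.
\end{theorem}

\subsection{Earlier work and the method of proof}

Large deviations as $\kappa\to0$ are known for chordal, radial and multiple SLE \cite{PW,Gus,AP,AHP,CHW}. Those proofs start from Schilder's theorem for driving functions. We know of no earlier large deviations principle for the loop measure, even for one loop. At fixed $\kappa$, further Onsager--Machlup theorems are proved in \cite{Fan}. On the deterministic side, Luo \cite{Luo} extended the determinant and pre-Schwarzian formulas of \cite{LM} to finitely connected domains and showed that circle domains minimize the potential in their conformal class. Lemma~\ref{koebe} below is essentially the doubly connected case of this result, and its proof by Koebe's iteration follows Luo's idea.

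Our proof has three steps.
\begin{enumerate}
\item In Section~\ref{sec2}, we find for each loop conformal maps that lower the energy by nearly its whole value, or by arbitrarily much if the energy is infinite.
\item In Section~\ref{sec3}, we prove exponential tightness in H\"older norm, which is the main difficulty. A Sturm comparison in the style of Nehari \cite{Neh} shows that a large H\"older norm forces a large Schwarzian derivative at a suitable point. A Schiffer variation there lowers the energy by a fixed amount and changes the norm by a bounded factor. This gives a self-improving inequality for a moment of order $1/\kappa$.
\item In Section~\ref{sec4}, we combine the two to obtain the upper bound. It shows that the measure concentrates near circles. The change of variables of \cite{CW} then gives the lower bound.
\end{enumerate}
Section~\ref{sec5} proves Theorem~\ref{cft}, and Appendix~\ref{app} states the results we quote. We treat only the sphere. We also do not obtain an Onsager--Machlup theorem for non-analytic loops at fixed $\kappa$.

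\section{Multi-loop Loewner potentials}\label{sec2}

Continua are assumed to contain more than one point. Those with $\diam\ge\varepsilon$ form a compact space $\mathcal K_\varepsilon$ in the Hausdorff metric. We set $I=\infty$ on continua that are not loops, and $V_n=\infty$ on tuples of continua that are not pairwise disjoint.

\subsection{The interaction term}

Before renormalization, $V_n$ is the integral of $(k-1)^+$ against the Brownian loop measure $\BL$, where $k$ counts the continua that the Brownian loop hits. Hence $V_n$ is symmetric.

\begin{lemma}\label{cont}
The function $V_n$ is continuous at every tuple of disjoint continua. It is lower semicontinuous and bounded below on $\mathcal K_\varepsilon^n$.
\end{lemma}

\begin{proof}
For continuity, we change one coordinate at a time, and by symmetry it is the last one. Let $K,K'\in\mathcal K_\varepsilon$ be $\delta$-close, and let $E$ be a continuum at distance at least $\varepsilon$ from both. By \eqref{diff}, it suffices to show that the mass of Brownian loops hitting $E$ and $K'$ but missing $K$ tends to $0$ with $\delta$, uniformly.

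These loops lie in the component $\Omega$ of $\Ch\setminus K$ containing $E$. Map $\Omega$ conformally onto $\D$, sending a point of $E$ to $0$. By (A5), the image of $E$ lies in $\{|z|\le r\}$ with $r=r(\varepsilon)<1$, and the image of $K'\cap\Omega$ lies in $\{|z|\ge1-o(1)\}$. The mass of loops in $\D$ hitting these two sets tends to $0$ by dominated convergence.

Now let disjoint pairs $(K_1^k,K_2^k)$ converge to $(K_1,K_2)\in\mathcal K_\varepsilon^2$ with $x\in K_1\cap K_2$. Choose $y_j\in K_j$ so that $x,y_1,y_2$ are distinct, and let $r$ be much smaller than their distances. For large $k$, there are subcontinua $L_j^k\subset K_j^k\cap\overline{B(y_j,r)}$ of diameter at least $r/2$. Then
\[
\Lambda^*(K_1^k,K_2^k)\ge\Lambda^*(L_1^k,L_2^k)+\BL(\text{loops in $B(x,r)$ hitting $K_1^k$ and $K_2^k$}).
\]
The first term is bounded below by continuity and compactness. The second tends to infinity by scale invariance, because both continua cross $B(x,r)\setminus B(x,\delta_k)$ with $\delta_k\to0$, and so meet every loop winding around this annulus. Thus $V_2$ is lower semicontinuous on $\mathcal K_\varepsilon^2$, and hence bounded below. The general case follows from symmetry and $V_n\ge\sum_{j\ge2}\Lambda^*(K_j,K_1)$.
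\end{proof}

\begin{remark}
Continuity of $V_n$, combined with the one-loop theorem of \cite{CW}, also extends the Onsager--Machlup theorem of \cite{LM} to $n$ analytic loops at fixed $\kappa$.
\end{remark}

\subsection{Conformal maps that lower the energy}

Let $D$ be a simply connected domain whose complement is a continuum, and let $\psi$ be conformal on $D$. For a continuum $K\subset D$, define
\[
\Delta_\psi(K)=12\Lambda^*(K,D^c)-12\Lambda^*(\psi K,\psi(D)^c).
\]
By Lemma~\ref{cont}, this is continuous in $K$. By (A1) and (A3), for loops $\gamma\subset D$ and measurable $\Phi\ge0$,
\begin{gather}
I(\psi\gamma)=I(\gamma)+\Delta_\psi(\gamma)\qquad\text{if }I(\gamma)<\infty,\label{cocycle}\\
\int_{\gamma\subset D}\Phi(\psi\gamma)\,e^{-\beta\Delta_\psi(\gamma)}\,\mu(d\gamma)=\int_{\gamma\subset\psi(D)}\Phi\,d\mu.\label{cov}
\end{gather}

\begin{lemma}\label{koebe}
Let $K\subset\D$ be a continuum, and let $\tau$ be the modulus of the doubly connected domain between $K$ and $S^1$. Then $\Lambda^*(K,S^1)\ge\Lambda_\circ(\tau)$.
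\end{lemma}

\begin{proof}
Map the component of $\Ch\setminus K$ containing $S^1$ conformally onto $\D$, with $\infty\mapsto0$. Let $K^\vee$ be the image of $S^1$. It is an analytic loop around $0$ with the same modulus $\tau$. By \eqref{cocycle},
\[
12\Lambda^*(K,S^1)=I(K^\vee)+12\Lambda^*(K^\vee,S^1).
\]
Put $\eta_1=K^\vee$ and $\eta_{k+1}=\eta_k^\vee$. Iterating gives
\[
12\Lambda^*(K,S^1)=\sum_{j\le k}I(\eta_j)+12\Lambda^*(\eta_k,S^1).
\]
The loops $\eta_k$ surround $0$ and have modulus $\tau$. Their diameters are therefore bounded below, and by Gr\"otzsch's theorem they stay in a compact subset of $\D$. By Lemma~\ref{cont} the last term is bounded below, so $I(\eta_k)\to0$. By (A2), a subsequence converges to a circle, which again has modulus $\tau$. Along it, $\Lambda^*(\eta_k,S^1)\to\Lambda_\circ(\tau)$.
\end{proof}

\begin{lemma}\label{lower}
Let $K$ be a continuum and $f$ a conformal map from $\D$ onto a component of $\Ch\setminus K$. For $0<s<1$, let $\eta_s=f(sS^1)$, and let $\psi$ map $\Ch\setminus f(s\overline\D)$ conformally onto $\D$. Then
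\[
\Delta_\psi(K)\le-I(\eta_s).
\]
If $K$ is a loop, then $I(\eta_s)\le I(K)$.
\end{lemma}

\begin{proof}
Write $s=e^{-2\pi\tau}$. Applying \eqref{cocycle} to $f$ gives $12\Lambda^*(K,\eta_s)=12\Lambda_\circ(\tau)-I(\eta_s)$. The domain between $\psi K$ and $S^1$ has modulus $\tau$, so $\Lambda^*(\psi K,S^1)\ge\Lambda_\circ(\tau)$ by Lemma~\ref{koebe}. Subtracting proves the first claim. The second follows from \eqref{cocycle} and $I(\psi K)\ge0$.
\end{proof}

\section{Exponential tightness}\label{sec3}

Fix $0<\alpha<1$. In this section, the constants $c,C>0$ depend only on $\alpha$ unless stated otherwise, and may change from line to line.

\subsection{A moment bound}

For a loop $\gamma\subset\C$, let $|\gamma|$ be its Euclidean diameter, and let $\dist$ denote Euclidean distance. Let $\Omega$ be the component of $\Ch\setminus\gamma$ containing $\infty$, and $\varphi:\Omega\to\D$ a Riemann map. We write $\rho$, $d$ and $dA$ for the density, distance and area of the hyperbolic metric of curvature $-1$ on $\Omega$. For $z\in\Omega$, put $t_z=d(\infty,z)$, and let $z(t)$, $0\le t\le t_z$, be the unit speed geodesic from $\infty$ to $z$.

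Koebe's theorem gives
\begin{equation}\label{rho}
\rho(z)\asymp\frac{|\gamma|}{\dist(z,\gamma)\,(\dist(z,\gamma)+|\gamma|)} .
\end{equation}
If $t_z\ge t_0:=\log2$, then comparison with the exterior of a disk gives $\dist(z,\gamma)\le3|\gamma|$, so that $\rho(z)\asymp1/\dist(z,\gamma)$. Define
\[
G(z)=\log\Big(1+\frac{|\gamma|}{\dist(z,\gamma)}\Big)-\alpha t_z,\qquad M_\alpha(\gamma)=\sup_\Omega e^{-G}.
\]
Then $G(\infty)=0$. By \eqref{rho}, $G$ is Lipschitz for $d$ with a universal constant $L_0$. The quantity $M_\alpha$ is invariant under similarities and increasing in $\alpha$.

To localize $\mu$, we use the weight $\Theta(\gamma)=|\gamma|^3(1+\max_\gamma|z|)^{-6}$. The loops with $2^k\le|\gamma|<2^{k+1}$ are covered by the sets $v+2^k\mathcal B$, $v\in2^k\mathbb Z^2$, each of mass $N_\kappa$. For such loops, $\Theta\le C2^{3k}(1+2^k+|v|)^{-6}$. Summing over $v$ and $k\in\mathbb Z$ gives
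\begin{equation}\label{theta}
\int\Theta\,d\mu\le CN_\kappa .
\end{equation}

\begin{proposition}\label{moment}
There are $b,C,\beta_0>0$ such that, for $\beta\ge\beta_0$ and $p=b\beta$,
\[
\int\Theta\,M_\alpha^{\,p}\,d\mu\le C^pN_\kappa .
\]
\end{proposition}

We will estimate $M_\alpha$ through
\[
R(\gamma,z)=1+\int_0^{t_z}e^{p(G(z(t))-G(z))}\,dt .
\]
Call a point $x\in\Omega$ \emph{bad} if $t_x\ge t_0$ and the Schwarzian derivative satisfies $|\Sch[\varphi](x)|\ge\frac{1-\alpha}4\rho(x)^2$. The next lemma shows that bad points account for $R$.

\begin{lemma}\label{sturm}
For $p\ge p_0(\alpha)$, and all $\gamma$ and $z\in\Omega$,
\[
R(\gamma,z)\le C^p\Big(1+\int_0^{t_z}\one_{\{z(t)\ \mathrm{bad}\}}\,e^{p(G(z(t))-G(z))}\,dt\Big).
\]
\end{lemma}

\begin{proof}
Since $G$ is Lipschitz, we may assume $t_z\ge t_0+1$, and it suffices to bound the integral over $[t_0,t_z]$.

Write $z(t)=f(e^{i\theta}\coth\frac t2)$, where $f$ maps $\{|\zeta|>1\}$ onto $\Omega$ and fixes $\infty$. Put
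\[
u(t)=\log(|\gamma|\rho(z(t)))=\log|\gamma|-\log|z'(t)|,\qquad g(t)=u(t)-\alpha t .
\]
For $t\ge t_0$, we have $g(t)=G(z(t))+O(1)$. Goluzin's inequality in (A5) gives $|u'(t)-\coth\frac t2|\le3\tanh\frac t2$. Hence $g'(t_0)\ge0$, and $g'\le6$ on $[t_0,\infty)$.

The function $\varphi(z(t))$ is a M\"obius image of $\tanh\frac t2$, whose Schwarzian is $-\frac12$. By the chain rule, $q=-z''/z'$ satisfies
\[
q'=\tfrac12+\Sch[\varphi](z(t))\,z'(t)^2-\tfrac12q^2 .
\]
We have $u'=\re q$ and $\re(q^2)\le(\re q)^2$. Therefore
\[
u''\ge\tfrac12-\sigma-\tfrac12(u')^2,\qquad\text{where }\sigma(t)=\frac{|\Sch[\varphi](z(t))|}{\rho(z(t))^2}\le\frac32
\]
by (A5). For $E=e^{pg}$, this yields
\[
\frac{E''}{pE}=p(g')^2+g''\ge\frac{1-\alpha}2-\sigma+\Big(p-\frac12\Big)(g')^2-|g'|\ge\frac{1-\alpha}2-\sigma-\frac1{4p-2}.
\]
For large $p$ and $t\ge t_0$, the right side is at least $\frac{1-\alpha}8-2\cdot\one_{\{z(t)\ \mathrm{bad}\}}$. Multiply by $E$ and integrate. Since $E'(t_0)\ge0$ and $E'(t_z)\le6pE(t_z)$, we get
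\[
\frac{1-\alpha}8\int_{t_0}^{t_z}E\,dt\le6E(t_z)+2\int_{t_0}^{t_z}\one_{\{z(t)\ \mathrm{bad}\}}E\,dt .
\]
Divide by $E(t_z)$ and replace $g$ by $G$, at the cost of a factor $C^p$.
\end{proof}

\subsection{Schiffer variations at bad points}

For a dyadic square $Q$ with center $w=w_Q$ and side length $\ell=\ell_Q$, and for $|a|\le\frac12$, define
\[
\psi_{Q,a}(z)=\begin{cases}z+a\ell^2/(z-w),&|z-w|\ge\ell,\\ z+a\,\overline{(z-w)},&|z-w|\le\ell.\end{cases}
\]
The difference $\psi_{Q,a}-\mathrm{id}$ is $|a|$-Lipschitz. So $\psi_{Q,a}$ is a $2$-bi-Lipschitz homeomorphism of $\C$ that fixes $w$. It is conformal on $\Ch\setminus\overline{B(w,\ell)}$, and $\Delta_{\psi_{Q,a}}$ refers to this domain.

Given a small $\varepsilon_0>0$ and a bad point $x$, let $Q(x)$ be the half-open dyadic square containing $x$ with
\[
\tfrac12\varepsilon_0\dist(x,\gamma)<\ell\le\varepsilon_0\dist(x,\gamma).
\]

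\begin{lemma}\label{move}
There are $\varepsilon_0,a_0,c_0>0$, depending only on $\alpha$, with the following property. If $x$ is bad for $\gamma$, then for some $a\in\{\pm a_0,\pm ia_0\}$ the map $\psi=\psi_{Q(x),a}$ satisfies
\begin{equation}\label{gain}
\Delta_\psi(\gamma)\le-c_0 .
\end{equation}
Moreover, marking with a tilde the objects belonging to $\tilde\gamma=\psi\gamma$, we have for all $z,z'\in\Omega$
\begin{equation}\label{stable}
\begin{gathered}
|\tilde d(\psi z,\psi z')-d(z,z')|\le C,\qquad|\tilde G(\psi z)-G(z)|\le C,\\
\Theta(\gamma)\le C\,\Theta(\tilde\gamma),\qquad dA\le C\,\psi^*d\tilde A .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{gain}, rescale so that $\dist(x,\gamma)=1$, and put $S=\Sch[\varphi](x)$. Then $|S|\ge c$, while $\rho\asymp1$ and $|\Sch[\varphi]|\le C$ on $B(x,\frac12)$. By Cauchy's estimate, we can fix $\varepsilon_0\le\frac1{100}$ so that $|\Sch[\varphi]-S|\le|S|/10$ on $B(w,2\ell)$.

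Write $\psi_a=\psi_{Q(x),a}$. Normalize $\varphi$ and the Riemann map $\varphi_a$ of $\psi_a(\Omega)$ to vanish at $w$. Then $\Phi_a=\varphi_a\circ\psi_a\circ\varphi^{-1}$ is a $\frac{1+|a|}{1-|a|}$-quasiconformal self-map of $\D$ fixing $0$. As $a\to0$, such maps are uniformly close to rotations. Hence $\varphi_a$ is uniformly close to a rotation of $\varphi$ on $B(x,\frac14)$, where $|\varphi'|\asymp1$. We can therefore fix $a_0\le\frac12$, independently of $\gamma$, so that
\[
|\Sch[\varphi_a]-S|\le|S|/5\quad\text{on }B(w,2\ell)\quad\text{whenever }|a|\le a_0 .
\]
Choose $a\in\{\pm a_0,\pm ia_0\}$ with $\re(aS)\ge a_0|S|/\sqrt2$.

Suppose first that $I(\gamma)<\infty$, and let $0\le s\le1$. The Beltrami coefficient of $\psi_{s'a}\circ\psi_{sa}^{-1}$ equals $(s'-s)a/(1-ss'a_0^2)$ on the ellipse $\psi_{sa}(B(w,\ell))$ and vanishes elsewhere. This ellipse lies in $B(w,2\ell)$ and has area $\pi\ell^2(1-s^2a_0^2)$. By (A4),
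\[
\frac d{ds}I(\psi_{sa}\gamma)=-\frac4{\pi(1-s^2a_0^2)}\re\iint_{\psi_{sa}(B(w,\ell))}a\,\Sch[\varphi_{sa}]\,d^2z\le-2\ell^2a_0|S|\le-c_0 .
\]
Integrating and using \eqref{cocycle} gives \eqref{gain}. For a general loop, the same estimates apply, with the same $Q$ and $a$, to the analytic loops $\varphi^{-1}(rS^1)$ with $r$ close to $1$. Indeed, their Riemann maps $\varphi/r$ have the same Schwarzian. Now let $r\to1$ and use the continuity of $\Delta_\psi$.

We turn to \eqref{stable}. By the Schwarz lemma, $\varphi(B(w,\ell))\subset\frac14\D$. By reflection, $\Phi_a$ extends to a $3$-quasiconformal map of $\Ch$ that fixes $0$ and $\infty$, preserves $S^1$, and is conformal on $\{\frac14<|\zeta|<4\}$. These maps form a compact family, so they are uniformly bi-Lipschitz on $\{\frac12\le|\zeta|\le1\}$. In the disk,
\[
e^{d(\zeta,\zeta')}\asymp\frac{(|\zeta-\zeta'|+1-|\zeta|)^2}{(1-|\zeta|)(1-|\zeta'|)},
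\]
and $\Phi_a$ changes each factor by a bounded ratio. This proves the estimate for $d$. The other three follow from it, from \eqref{rho}, from the bi-Lipschitz property, and from $|\psi(z)-z|\le\ell\le C|\gamma|$.
\end{proof}

\subsection{Proof of the moment bound}

\begin{proof}[Proof of Proposition~\ref{moment}]
Let $p\ge\max(1,p_0)$. For $m>0$, put $\omega_m(t)=\exp(-2t-L_0p(t-m)^+)$ and
\[
Y_m=\int\mu(d\gamma)\,\Theta(\gamma)\int_\Omega\omega_m(t_z)\,R(\gamma,z)\,dA(z).
\]
We have $R\le(1+t_z)e^{L_0pt_z}$, and $dA=\sinh t\,dt\,d\theta$ in polar coordinates about $\infty$. Thus $Y_m<\infty$ by \eqref{theta}. No constant below depends on $m$, $p$ or $\beta$.

Let $\mathcal Q_{\rm bad}(\gamma,z)$ be the set of squares $Q(z(t))$ with $z(t)$ bad. Each has bounded hyperbolic diameter, so Lemma~\ref{sturm} gives
\begin{equation}\label{Rbad}
R(\gamma,z)\le C^p+C^p\sum_{Q\in\mathcal Q_{\rm bad}(\gamma,z)}e^{p(G(w_Q)-G(z))}.
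\end{equation}
For a constant $A$, let $\mathcal Q(\gamma,z)$ be the set of dyadic squares $Q$ such that $w_Q\in\Omega$ is within hyperbolic distance $A$ of the geodesic segment $[\infty,z]$ and
\[
A^{-1}\ell_Q\le\dist(w_Q,\gamma)\le A\min(\ell_Q,|\gamma|).
\]
Distinct dyadic squares have centers at least $\frac12\min(\ell_Q,\ell_{Q'})$ apart. By \eqref{rho}, the centers of the squares in $\mathcal Q(\gamma,z)$ are therefore uniformly separated in the hyperbolic metric. Only boundedly many lie near each unit piece of $[\infty,z]$, and so
\begin{equation}\label{count}
\sum_{Q\in\mathcal Q(\gamma,z)}e^{p(G(w_Q)-G(z))}\le C^pR(\gamma,z).
\end{equation}

Take $Q\in\mathcal Q_{\rm bad}(\gamma,z)$, and let $\psi=\psi_{Q,a}$ be given by Lemma~\ref{move}. The excess $d(\infty,w_Q)+d(w_Q,z)-d(\infty,z)$ is bounded, and by \eqref{stable} it remains bounded after applying $\psi$. Since hyperbolic triangles are thin, $w_Q=\psi(w_Q)$ stays within bounded distance of the new geodesic. We can thus fix $A=A(\alpha)$ so that always $Q\in\mathcal Q(\psi\gamma,\psi z)$.

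Define
\[
W_Q(\gamma)=\Theta(\gamma)\int_\Omega\omega_m(t_z)\,\one_{\{Q\in\mathcal Q(\gamma,z)\}}\,e^{p(G(w_Q)-G(z))}\,dA(z).
\]
A bounded change of $t$ changes $\omega_m(t)$ by a factor at most $C^p$. Hence \eqref{Rbad}, \eqref{stable} and the substitution $z\mapsto\psi z$ give
\[
Y_m\le C^pN_\kappa+C^p\sum_{Q,a}\int_{\{\Delta_{\psi_{Q,a}}\le-c_0\}}W_Q(\psi_{Q,a}\gamma)\,\mu(d\gamma),
\]
where $a$ takes four values. For fixed $Q$ and $a$, the map $\psi_{Q,a}$ does not depend on $\gamma$. By \eqref{cov}, the corresponding integral is at most $e^{-c_0\beta}\int W_Q\,d\mu$. Summing with \eqref{count}, we obtain
\[
Y_m\le C_1^pN_\kappa+C_1^pe^{-c_0\beta}\,Y_m
\]
for some $C_1>1$. Choose $b$ with $C_1^b=e^{c_0/2}$, and let $p=b\beta$. For large $\beta$, the last term is at most $Y_m/2$, so $Y_m\le2C_1^pN_\kappa$. By monotone convergence,
\[
\int\mu(d\gamma)\,\Theta(\gamma)\int_\Omega e^{-2t_z}R(\gamma,z)\,dA(z)\le2C_1^pN_\kappa .
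\]

Since $G$ is Lipschitz and $G(\infty)=0$, we have $R(\gamma,z)\ge C^{-p}e^{-pG(z)}$. Restricting the inner integral to hyperbolic unit balls shows that it is at least
\[
C^{-p}\sup_ze^{-pG(z)-2t_z}=C^{-p}M_{\alpha-2/p}^{\,p}.
\]
This proves the proposition for every exponent smaller than $\alpha$, and $\alpha<1$ was arbitrary.
\end{proof}

\subsection{H\"older norms on the sphere}

Let $[\gamma]_\alpha$ be the infimum of all $L$ such that each component of $\Ch\setminus\gamma$ is the image of $\D$ under a conformal map $f$ with $\chi(f(\zeta),f(\zeta'))\le L|\zeta-\zeta'|^\alpha$.

\begin{corollary}\label{tight}
For $\varepsilon>0$, there are $b,C,\beta_0>0$, depending on $\alpha$ and $\varepsilon$, such that for all $L>0$ and $\beta\ge\beta_0$,
\[
\mu\big(\diam\gamma\ge\varepsilon,\ [\gamma]_\alpha>L\big)\le N_\kappa\,(C/L)^{b\beta}.
\]
Taking $L=\varepsilon/4$ gives $\mu(\diam\gamma\ge\varepsilon)\le e^{C\beta}N_\kappa$.
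\end{corollary}

\begin{proof}
Constants may now depend on $\varepsilon$. For $k\ge0$, fix a $2^{-k-1}$-net $P_k\subset\Ch$ with at most $C4^k$ points. Let $\diam\gamma\ge\varepsilon$, let $\Omega$ be either component of its complement, and put $r(z)=\chi(z,\gamma)$. Choose $k$ with $\max_\Omega r\in(2^{-k},2^{1-k}]$. Then some $x\in P_k\cap\Omega$ satisfies
\begin{equation}\label{base}
2^{-k-1}\le r(x)\le2^{1-k}.
\end{equation}

Rotate $x$ to $\infty$, and let $M$ be the value of $M_\alpha$ on the rotated loop. In this position, \eqref{base} gives $\max_\gamma|z|\le2^{k+2}$ and $|\gamma|\ge\varepsilon2^{k-2}$. Hence $\Theta(2^{-k}\gamma)\ge c$. For fixed $k$ and $x$, M\"obius invariance and Proposition~\ref{moment} give
\begin{equation}\label{markov}
\mu\big(\diam\gamma\ge\varepsilon,\ \text{\eqref{base} holds},\ M\ge y\big)\le N_\kappa(C/y)^p .
\end{equation}

By the definition of $M$, for $z\in\Omega$,
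\[
r(z)\le2\min(1,\dist(z,\gamma))\le2(1+|\gamma|)\frac{\dist(z,\gamma)}{\dist(z,\gamma)+|\gamma|}\le C2^kMe^{-\alpha t_z}.
\]
By (A5), a hyperbolic geodesic of unit speed has spherical speed at most $Cr(z)$. This has two consequences.

First, a Riemann map $f:\D\to\Omega$ with $f(0)=x$ has spherical derivative at most $C2^kM(1-|\zeta|)^{\alpha-1}$. It is therefore $\alpha$-H\"older with constant $C2^kM$.

Second, some geodesic ray from $x$ has spherical length at least $\varepsilon/2$. Since also $r\le2^{1-k}$ on $\Omega$,
\[
\frac\varepsilon2\le C\int_0^\infty(2^{-k})^{3/4}(2^kMe^{-\alpha t})^{1/4}\,dt\le C2^{-k/2}M^{1/4}.
\]
Thus $M\ge c4^k$, and the H\"older constant is at most $CM^{3/2}$.

If $[\gamma]_\alpha>L$, then for one of the two components we get $M\ge c\max(4^k,L^{2/3})\ge c2^kL^{1/3}$. Summing \eqref{markov} over $k$ and $x\in P_k$ gives the bound $N_\kappa(C/L)^{p/3}$ for $p\ge3$.
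\end{proof}

\section{The large deviations principle}\label{sec4}

Write $\nu=\mu/N_\kappa$ and $\nu_n=\mu_n/N_\kappa^n$. Since $\kappa\beta\to1$, we may replace $\kappa\log$ by $\beta^{-1}\log$. Neighborhoods refer to the Hausdorff metric. Fix $\alpha<\alpha'<1$ and put
\[
E_L=\{\vec\gamma\in\J_n:\max_j[\gamma_j]_{\alpha'}\le L\}.
\]
The density of $\mu_n$ is $e^{-12\beta V_n}$, and $V_n$ is bounded below on $\J_n^\varepsilon$. Corollary~\ref{tight} therefore gives
\begin{equation}\label{exptight}
\lim_{L\to\infty}\limsup_{\kappa\to0}\beta^{-1}\log\nu_n(\J_n^\varepsilon\setminus E_L)=-\infty .
\end{equation}

\begin{lemma}\label{limit}
Let loops $\gamma^k$ with $[\gamma^k]_{\alpha'}\le L$ converge to a continuum $K$. Then $K$ is the boundary of a component of $\Ch\setminus K$. If $K$ is a loop, then $[K]_{\alpha'}\le L$ and a subsequence $\alpha$-converges to $K$.

Consequently, if $F$ is $\alpha$-closed, then $F\cap E_L$ is Hausdorff-closed in $\J_n$.
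\end{lemma}

\begin{proof}
Choose Riemann maps $f_k,g_k$ onto the two sides of $\gamma^k$, with $\alpha'$-H\"older constants at most $L+1/k$. Along a subsequence, they converge in $C^\alpha$ to maps $f,g$ with $f(S^1)=g(S^1)=K$. These limits are nonconstant, hence conformal by Hurwitz's theorem. The domains $f(\D)$ and $g(\D)$ are disjoint from each other and from $K$, and both have boundary $K$. They are thus distinct components of $\Ch\setminus K$, and all claims follow.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{local}
Let the continuum $K$ be the boundary of a component of its complement, and let $y<I(K)$. Then $K$ has a neighborhood $U$ with $\nu(U)\le Ce^{-\beta y}$, where $U$ and $C$ do not depend on $\kappa$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lower} to this component. The loops $\eta_s$ converge to $K$ as $s\to1$, so $I(\eta_s)>y$ for some $s$ by (A2). The corresponding map satisfies $\Delta_\psi(K)<-y$. Choose $U$ so small that $\psi$ is defined on its members, $\Delta_\psi<-y$ on $U$, and the members of $\psi U$ have diameters bounded below. They lie in $\D$, so $\Theta$ is bounded below on $\psi U$. By \eqref{cov} and \eqref{theta},
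\[
\nu(U)\le e^{-\beta y}\nu(\psi U)\le Ce^{-\beta y}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $y<12\inf_F\HH_n$, and let $X$ be the closure of $F\cap E_L$ in the compact space $\mathcal K_\varepsilon^n$. By Lemma~\ref{limit}, a point $\vec K\in X$ either lies in $F$ or lies outside $\J_n$. In both cases, $\sum_jI(K_j)+12V_n(\vec K)>y$.

Lemma~\ref{local} applies to each $K_j$, and $V_n$ is lower semicontinuous. Hence $\vec K$ has a product neighborhood of $\nu_n$-mass at most $Ce^{-\beta y}$. Finitely many of these cover $X$, so $\limsup\beta^{-1}\log\nu_n(F\cap E_L)\le-y$. Now let $L\to\infty$ and use \eqref{exptight}.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{main}(b) and (c)]
\emph{Neighborhoods of a circle.} Let $U$ be an open neighborhood of $S^1$. The circles in $\mathcal B$ form a compact set, so they are covered by finitely many M\"obius images of $U$, say $m$. The part $F$ of $\mathcal B$ not covered by these images is closed, and $\inf_FI>0$ by (A2). By part (a), $\nu(F)\to0$. Since $\nu(\mathcal B)=1$, M\"obius invariance gives
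\begin{equation}\label{circle}
\nu(U)\ge\frac1{2m}\qquad\text{for small }\kappa .
\end{equation}

\emph{Neighborhoods of a general loop.} Let $I(\gamma)<\infty$, let $U'$ be an open neighborhood of $\gamma$, and let $\delta>0$. Take a Riemann map $f$ onto one side of $\gamma$. Choose $s<1$ with $\eta_s=f(sS^1)\in U'$, and put $\psi(z)=f(sz)$ on $s^{-1}\D$. By \eqref{cocycle} and Lemma~\ref{lower},
\[
\Delta_\psi(S^1)=I(\eta_s)\le I(\gamma).
\]
Choose a neighborhood $U$ of $S^1$ with $\psi U\subset U'$ and $\Delta_\psi\le I(\gamma)+\delta$ on $U$. By \eqref{cov}, $\nu(U')\ge e^{-\beta(I(\gamma)+\delta)}\nu(U)$. Combine this with \eqref{circle} and let $\delta\to0$. Taking products and using the continuity of $V_n$, we find that
\begin{equation}\label{lowerH}
\liminf_{\kappa\to0}\beta^{-1}\log\nu_n(U)\ge-12\HH_n(\vec\gamma)
\end{equation}
for every $\vec\gamma\in\J_n$ and every neighborhood $U$ of $\vec\gamma$.

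\emph{The H\"older topology.} Let $O$ be $\alpha$-open, and let $\vec\gamma\in O\cap\J_n^{2\varepsilon}$ have finite potential, where $\varepsilon$ is small enough. By Lemma~\ref{limit}, $E_L\setminus O$ is Hausdorff-closed. So $\vec\gamma$ has a neighborhood $U\subset\J_n^\varepsilon$ with $U\cap E_L\subset O$. Then
\[
\nu_n(O)\ge\nu_n(U)-\nu_n(\J_n^\varepsilon\setminus E_L).
\]
For large $L$, the last term is negligible by \eqref{exptight} and \eqref{lowerH}. This proves (b).

\emph{Level sets.} The set $X=\J_n^\varepsilon\cap\{\HH_n\le y\}$ is Hausdorff-compact by (A2) and Lemma~\ref{cont}. If it has a point outside $E_L$, then $\J_n^{\varepsilon/2}\setminus E_L$ is a neighborhood of that point. For large $L$, this contradicts \eqref{exptight} and \eqref{lowerH}. Thus $X\subset E_L$, where the two topologies agree by Lemma~\ref{limit}. This proves (c).
\end{proof}

\section{CFT weights and the two-loop Loewner energy}\label{sec5}

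Let $dT$ be Haar measure on the M\"obius group. Suppose that $\vartheta\ge0$ satisfies $\int\vartheta(T\vec\gamma)\,dT=1$ for all $\vec\gamma\in\J_2$. The quotient measure in Theorem~\ref{cft} assigns to a M\"obius-invariant Borel set $B$ the mass
\[
\bar\nu(B)=\int_B\vartheta\,e^{-12\beta h(\tau)}\,d\nu_2 .
\]
By Fubini's theorem and unimodularity, this does not depend on $\vartheta$.

\begin{proof}[Proof of Theorem~\ref{cft}]
\emph{Minimizers.} Consider a pair of finite potential. Map the side of $\gamma_1$ containing $\gamma_2$ onto $\D$. Then \eqref{cocycle} and Lemma~\ref{koebe} give $12\HH_2\ge I(\gamma_1)+12\Lambda_\circ(\tau)$, and the same holds with $\gamma_2$ in place of $\gamma_1$. By \eqref{round}, $\Lambda_\circ+h$ tends to infinity at both ends of $(0,\infty)$. This identifies the minimum of $\HH_2+h(\tau)$ and its minimizers, and shows that $\tau$ is bounded on level sets.

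\emph{Normal position.} Every pair has a M\"obius image with $0\in\gamma_2$, $\infty\in\gamma_1$ and $\dist(0,\gamma_1)=1$. By monotonicity of the modulus, $r=\max_{\gamma_2}|z|\ge e^{-2\pi\tau}$. Both loops then have $\diam\ge e^{-2\pi\tau}$. By Theorem~\ref{main}(c), the level sets are therefore compact modulo the M\"obius group.

We claim that
\begin{equation}\label{loglower}
\Lambda^*(\gamma_1,\gamma_2)\ge-C-\log(1+\tau).
\end{equation}
For $r\ge\frac14$, this follows from Lemma~\ref{cont}. For $r<\frac14$, we have $\Lambda^*(S^1,rS^1)\ge-C-\log\tau$ by \eqref{round}. So it suffices to bound the mass of Brownian loops that hit $S^1$ and $rS^1$ but miss $\gamma_1$ or $\gamma_2$. Those missing $\gamma_1$ hit $\frac12S^1$ and $\frac14S^1$, so their mass is at most
\[
\Lambda^*(\gamma_1\cup\tfrac12S^1,\tfrac14S^1)-\Lambda^*(\gamma_1,\tfrac14S^1).
\]
This is bounded by Lemma~\ref{cont} and compactness. The inversion $z\mapsto r/z$ reduces the case of $\gamma_2$ to that of $\gamma_1$.

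\emph{Choice of $\vartheta$.} Let $\xi:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Put
\[
\vartheta_0(\vec\gamma)=\xi\big(e^{2\pi\tau}\min_j\diam\gamma_j\big),\qquad J(\vec\gamma)=\int\vartheta_0(T\vec\gamma)\,dT .
\]
When $T$ leaves every compact set, one of the two loops shrinks to a point, locally uniformly in $\vec\gamma$. Hence $J$ is finite and continuous. It is M\"obius-invariant, and evaluating it in normal position shows $J\ge c$. So $\vartheta=\vartheta_0/J$ is admissible, continuous and bounded, and it is positive in normal position.

\emph{Large modulus.} For small $\varepsilon$, the loops with $\varepsilon\le\diam\gamma\le2\varepsilon$ are covered by $C\varepsilon^{-2}$ M\"obius images of $\mathcal B$. With Corollary~\ref{tight}, this gives $\nu(\diam\gamma\ge\varepsilon)\le C\varepsilon^{-2}+e^{C\beta}$, uniformly in $\varepsilon$. By \eqref{loglower} and the growth of $h$, for large $k$,
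\[
\bar\nu(k\le\tau\le k+1)\le Ce^{-c\beta k}\big(Ce^{4\pi k}+e^{C\beta}\big)^2 .
\]
Therefore $\bar\nu(\tau\ge k)\le e^{-c\beta k/2}$ once $k$ and $\beta$ are large.

\emph{Conclusion.} On $\{\tau\le k\}$, the support of $\vartheta$ lies in some $\J_2^\varepsilon$, and $h(\tau)$ is continuous and bounded below. Let $F$ be invariant and $\alpha$-closed. Apply Theorem~\ref{main}(a) to finitely many closed pieces of $F\cap\J_2^\varepsilon\cap\{\tau\le k\}$, on each of which $h(\tau)$ is nearly constant or very large. Letting $k\to\infty$ gives
\[
\limsup_{\kappa\to0}\beta^{-1}\log\bar\nu(F)\le-12\inf_F(\HH_2+h(\tau)).
\]
For an invariant $\alpha$-open set, apply Theorem~\ref{main}(b) near a pair in normal position. There $\vartheta$ is bounded below and $h(\tau)$ is nearly constant, which gives the matching lower bound. Taking the whole space in both bounds shows that $\bar\nu(\J_2)$ is finite for small $\kappa$, and that
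\[
\beta^{-1}\log\bar\nu(\J_2)\to-12\min(\Lambda_\circ+h).
\]
Dividing by $\bar\nu(\J_2)$ completes the proof.
\end{proof}

\appendix
\section{Background}\label{app}

\subsection{Brownian loop measure}

The Brownian loop measure $\BL$ is conformally invariant and compatible with restriction to subdomains \cite{LW}. For disjoint non-polar compact sets $K,E\subset\C$, the limit
\[
\Lambda^*(K,E)=\lim_{R\to\infty}\big(\BL(\text{loops in $R\D$ hitting $K$ and $E$})-\log\log R\big)
\]
is finite and extends to a M\"obius-invariant function of such pairs in $\Ch$ \cite{FL}. It is monotone in each set. If $K$ and $K'$ are both disjoint from $E$, the definition gives
\begin{equation}\label{diff}
\Lambda^*(K',E)-\Lambda^*(K,E)\le\BL(\text{loops hitting $K'$ and $E$ but not $K$}),
\end{equation}
with equality if $K\subset K'$. If $K$ lies in a domain $D$ and $\partial D\subset E\subset D^c$, then $\Lambda^*(K,E)=\Lambda^*(K,D^c)$.

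\subsection{One-loop SLE and Loewner energy}

\begin{enumerate}
\item[(A1)] The $\mathrm{SLE}_\kappa$ loop measure $\mu$ is nonzero and M\"obius-invariant. The measures
\[
\mu_D=\one_{\{\gamma\subset D\}}\,e^{\frac{\mathbf c}2\Lambda^*(\gamma,D^c)}\mu
\]
satisfy $\psi_*\mu_D=\mu_{\psi(D)}$ for conformal $\psi$. The loops in a bounded set with diameter bounded below have finite mass. See \cite{Zhan,BJ}, and \cite[Section~1.2]{CG} for this formulation. Countably many M\"obius images of $\mathcal B$ cover all loops, so $0<N_\kappa<\infty$.

\item[(A2)] The energy $I\ge0$ is M\"obius-invariant, is finite on analytic loops, and vanishes exactly on circles. The sets $\mathcal K_\varepsilon\cap\{I\le y\}$ are compact. Indeed, loops of bounded energy are uniform quasicircles \cite{RW}, and lower semicontinuity follows from Fatou's lemma in the pre-Schwarzian formula \cite[Theorem~1.4]{W19}.

\item[(A3)] If $I(\gamma)<\infty$ and $\psi$ is conformal on an annular neighborhood $A$ of $\gamma$, then
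\[
I(\psi\gamma)-I(\gamma)=12\Lambda^*(\gamma,A^c)-12\Lambda^*(\psi\gamma,\psi(A)^c)
\]
by \cite[Theorem~4.1]{W21} and \cite[Corollary~2.4]{CW}. If $\psi$ is conformal on a larger domain $D$, then $A$ may be replaced by $D$. By \eqref{diff} and conformal invariance, this changes both terms by the same amount.

\item[(A4)] Let $I(\gamma)<\infty$, and let $\varphi$ map a component $\Omega$ of $\Ch\setminus\gamma$ conformally onto $\D$. Let $\lambda$ be a bounded Beltrami differential with compact support in $\Omega\cap\C$, and let $\omega^{s\lambda}$ be quasiconformal with coefficient $s\lambda$. By \cite[Theorem~1.4]{SW},
\[
\frac d{ds}\Big|_{s=0}I(\omega^{s\lambda}\gamma)=-\frac4\pi\re\iint_\Omega\lambda\,\Sch[\varphi]\,d^2z .
\]
\end{enumerate}

\subsection{Distortion estimates}

\begin{enumerate}
\item[(A5)] We use the following classical facts \cite{Gol,Neh}.
\begin{itemize}
\item (Koebe) For $K\in\mathcal K_\varepsilon$, the hyperbolic metric of a component of $\Ch\setminus K$ is comparable to the spherical metric divided by $\chi(z,K)$, with constants depending only on $\varepsilon$.
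\item (Kraus--Nehari) Every Riemann map $\varphi:\Omega\to\D$ satisfies $|\Sch[\varphi]|\le\frac32\rho^2$.
\item (Goluzin) If $f$ is conformal on $\{|\zeta|>1\}$ and fixes $\infty$, then $(|\zeta|^2-1)\,|\zeta f''(\zeta)/f'(\zeta)|\le6$.
\item (Carath\'eodory) The modulus of the domain between two disjoint continua is continuous in the Hausdorff metric.
\end{itemize}
\end{enumerate}

\end{document}
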